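\documentclass[12pt]{article}
\usepackage{amssymb}

\def\cc{{\mathfrak c}}
\def\bbb{{\mathfrak b}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\bigskip}
\def\om{\omega}
\def\sig{\sigma}
\def\sq{\subseteq}
\def\sm{\setminus}
\def\res{\upharpoonright}
\def\ins{\sqsubseteq}
\def\bb{{\mathcal B}}
\def\jj{{\mathcal J}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\fld{{\rm fld}}
\def\cl#1{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{center}
{On unions of open metrizable spaces and $\sig$-disjoint bases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract: It is consistent with ZFC that some normal space is the union of
countably many open metrizable subspaces and yet is not metrizable. The
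example is a hereditarily collectionwise normal Dowker space of cardinality
$\aleph_1$ with a $\sig$-disjoint base. Hence a question of Reed, and the
question whether normal spaces with a $\sig$-disjoint base are paracompact,
both have consistent negative answers. The proof rests on a $\sig$-ideal,
constructed in ZFC, which after a ccc forcing contains one of any two
disjoint closed subsets of the space.
\end{quote}

The following question is due to G.~M.~Reed. (All spaces are $T_1$.)

\bigskip
Question A. If a normal space is the union of countably many open
metrizable subspaces, is it metrizable?

\bigskip\noindent
Such a space has a $\sig$-disjoint base, and it is metrizable as soon as
it is paracompact. So Question A is a special case of a problem which goes
back at least to the 1970s, see Nyikos \cite{nyikos} and Rudin \cite{conj}:

\bigskip
Question B. Is every normal space with a $\sig$-disjoint base paracompact?

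\bigskip\noindent
By Nagami \cite{nagami} a counterexample has to be a Dowker space, i.e.,
normal but not countably paracompact. The closest earlier results concern
the weaker property of screenability, that every open cover has a
$\sig$-disjoint open refinement. Screenable Dowker spaces were constructed
by Rudin \cite{rudin} from $\diamondsuit^{++}$ and by Balogh \cite{balogh}
in ZFC. As far as we know, no consistent answer to either question has been
given before.

\begin{theorem}\label{main}
There is a ccc forcing extension in which some space $X$ has the following
properties:
\begin{enumerate}
\item $X$ is the union of an increasing sequence of open metrizable
subspaces, and has a $\sig$-disjoint base of clopen sets,
\item $X$ is hereditarily collectionwise normal, and
\item $X$ is not countably metacompact, so it is neither paracompact nor
metrizable.
\end{enumerate}
The cardinality of $X$ is the continuum of the ground model. In particular
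it is $\aleph_1$ if the ground model satisfies CH.
\end{theorem}

Our starting point is Miller's example \cite{miller} for a problem of
Balogh, Gruenhage, and Tkachuk \cite{bgt} on unions of metrizable
subspaces. His space is nonmetrizable because an open metrizable subspace
is concentrated on its complement, and so is not $F_\sig$. We make this
happen for every member of an increasing open cover, with a suitable
$\sig$-ideal in place of the countable sets. Arranging a Dowker space in
$\om$ levels so that any two large closed sets meet is a familiar plan, see
de Caux \cite{caux}. Forcing a first countable topology with finite
conditions is also familiar, see Juh\'asz, Soukup, and Szentmikl\'ossy
\cite{jss}, as is separating closed sets by finite approximations. The new
ingredient is the ideal, and we begin with it.

\bigskip
Work in the ground model. Put
$$X=\cc\times\om,\qquad L_n=\cc\times\{n\},\qquad U_n=L_0\cup\cdots\cup L_n.$$
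For $x\in L_n$ call $\ell(x)=n$ the level of $x$. Elements of $T=X\times\om$
are called labels. The label $(x,k)$ has center $x$ and index $k$, and it
will name the $k$th basic neighborhood of $x$.

Since $T$ has only $\cc$ countable subsets, we can fix a map
$P:X\to[T]^{\leq\om}$ which takes every value uncountably often on every
$L_n$. For $z\in X$ and $S\sq T$ let
$$P^+(z)=P(z)\cup(\{z\}\times\om),\qquad
S^*=\{z\in X: P^+(z)\cap S\neq\emptyset\}.$$
A point $z$ will be permitted to lie only in those basic neighborhoods whose
labels are in $P^+(z)$.

\begin{lemma}\label{ideal}
There is a $\sig$-ideal $\jj$ on $X$ with the following properties.
\begin{enumerate}
\item No $L_n$ is in $\jj$.
\item Countable subsets of $X$ are in $\jj$, and $S^*\in\jj$ for every
countable $S\sq T$.
\item For every $A\in\jj$ there is $S\sq T$ such that $S^*\in\jj$ and each
point of $A$ is the center of a label in $S$.
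\item Let $Y,Z\sq X$ be sets not in $\jj$. For $y\in Y$ and $z\in Z$ let
$b_y$, $e_y$, $f_z$ be finite sets such that $b_y\sq P^+(y)$ and
$$\{y\in Y:u\in e_y\}\in\jj\mbox{ for every }u.$$
Then there are $y\in Y$ and $z\in Z$ with $b_y\sq P(z)$ and
$e_y\cap f_z=\emptyset$.
\end{enumerate}
\end{lemma}

\proof
Clause 3 asks that $P(z)$ usually avoid small sets, and clause 4 that it
usually meet large ones. To keep this from being circular, we let the
meaning of ``small'' depend on the index of the label.

Define $\sig$-ideals $\jj_0\sq\jj_1\sq\cdots$ as follows. Let $\jj_0$
consist of the countable subsets of $X$. Given $\jj_0,\ldots,\jj_n$, put
$T_n=X\times\{0,\ldots,n\}$. Call $S\sq T_n$ $n$-thin if
$\{x:(x,k)\in S\}\in\jj_k$ for each $k\leq n$. Call a family $\bb$ of finite
subsets of $T_n$ $n$-wide if every $n$-thin set is disjoint from some member
of $\bb$. Let $\jj_{n+1}$ be the $\sig$-ideal generated by $\jj_n$ and the
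sets
$$\begin{array}{ll}
M(S)=\{z:P(z)\cap S\neq\emptyset\} & \mbox{for $n$-thin $S$,}\\[2pt]
N(\bb)=\{z:\mbox{no $b\in\bb$ is a subset of }P(z)\} &
\mbox{for $n$-wide $\bb$.}
\end{array}$$
Let $\jj$ be the $\sig$-ideal generated by $\bigcup_n\jj_n$.

Call $S\sq T$ thin if $S\cap T_n$ is $n$-thin for every $n$. The thin sets
form a $\sig$-ideal which contains all countable sets and all $n$-thin sets.
If $S$ is thin, then
$$S^*=\bigcup_k\{x:(x,k)\in S\}\cup\bigcup_n M(S\cap T_n)\in\jj.$$
Clause 2 follows. For clause 3, write $A=\bigcup_kA_k$ with $A_k\in\jj_k$
and use the thin set $S=\bigcup_k(A_k\times\{k\})$.

For clause 1, observe that every member of $\jj$ is contained in a set
$$C\cup M(S)\cup\bigcup_{i<\om}N(\bb_i)$$
where $C$ is countable, $S$ is thin, and each $\bb_i$ is $n_i$-wide for some
$n_i$. Pick $b_i\in\bb_i$ disjoint from $S\cap T_{n_i}$, and therefore from
$S$. There is $z\in L_n\sm C$ with $P(z)=\bigcup_ib_i$. This $z$ is outside
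the displayed set.

For clause 4, shrink $Y$ so that for some $n$ all the $b_y$ are subsets of
$T_n$. Let $\bb_m$ be the family of all unions $b_{y_0}\cup\cdots\cup b_{y_m}$
where $y_0,\ldots,y_m\in Y$ and $e_{y_i}\cap e_{y_j}=\emptyset$ for $i\neq j$.
This family is $n$-wide. Indeed, if $S$ is $n$-thin, then
$Y\sm S^*\notin\jj$, so by the hypothesis on the $e_y$ we can choose such
$y_0,\ldots,y_m$ one after another in $Y\sm S^*$. Each
$b_{y_i}\sq P^+(y_i)$ then misses $S$.

Now take $z\in Z\sm\bigcup_mN(\bb_m)$ and let $m=|f_z|$. Some
$b_{y_0}\cup\cdots\cup b_{y_m}$ as above is a subset of $P(z)$, and at least
one of the $m+1$ disjoint sets $e_{y_i}$ misses $f_z$.
\qed

Next we force a topology on $X$. A diagram $s$ consists of a finite set
$A_s\sq X$, a finite set $\Sigma_s\sq A_s\times\om$, sets $V_s(\sig)\sq A_s$
for $\sig\in\Sigma_s$, and two binary relations $\ins_s$ and $\perp_s$ on
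$\Sigma_s$, the second one symmetric. For all $\sig=(x,k)$ and $\tau=(y,j)$
in $\Sigma_s$ we require:
\begin{enumerate}
\item[(a)] $x\in V_s(\sig)$, and every other $z\in V_s(\sig)$ has
$\ell(z)<\ell(x)$ and $\sig\in P(z)$.
\item[(b)] If $\sig\ins_s\tau$, then $V_s(\sig)\sq V_s(\tau)$.
\item[(c)] If $V_s(\sig)\cap V_s(\tau)\neq\emptyset$, then
 \begin{enumerate}
 \item[(c1)] $\sig\perp_s\tau$ fails,
 \item[(c2)] if $\ell(x)=\ell(y)$, then $x=y$, and
 \item[(c3)] if $\ell(x)<\ell(y)$ and $\ell(y)+j<k$, then $x\in V_s(\tau)$.
 \end{enumerate}
\end{enumerate}
Say that $s$ is a restriction of $t$ if $A_s\sq A_t$, $\Sigma_s\sq\Sigma_t$,
$V_s(\sig)=V_t(\sig)\cap A_s$ for $\sig\in\Sigma_s$, and the relations of $s$
are those of $t$ restricted to $\Sigma_s$. Let $\QQ_0$ be the set of
diagrams, with $t\leq s$ iff $s$ is a restriction of $t$ and
$$\sig\in\Sigma_s\mbox{ and }\sig\ins_t\tau\mbox{ imply }\tau\in\Sigma_s.$$

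Any diagram $s$ can be extended in the following two ways. We can add a new
point and put it into none of the sets $V_s(\sig)$. We can also add a new
label $\sig=(x,k)$ with $x\in A_s$ and give it the set $\{x\}$, declaring
for $\tau\in\Sigma_s$ that $\sig\ins\tau$ if $x\in V_s(\tau)$, and that
$\sig\perp\tau$ and $\tau\perp\sig$ otherwise. Requirement (c) is preserved
because, by (a), the center of a label $\tau$ with $x\in V_s(\tau)$ is either
$x$ or a point of higher level.

So the union of a generic filter gives sets $V(\sig)\sq X$ for all
$\sig\in T$ and relations $\ins$ and $\perp$ on $T$. They satisfy (a)--(c),
each diagram in the filter is a restriction of them, and by density:
\begin{enumerate}
\item[(d)] For every $x\in X$, finite $E\sq X$, and finite $a\sq T$ there
are arbitrarily large $k$ such that $V(x,k)\cap E\sq\{x\}$ and, for each
$\tau\in a$, we have $(x,k)\ins\tau$ if $x\in V(\tau)$ and $(x,k)\perp\tau$
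if $x\notin V(\tau)$.
\end{enumerate}
In this and every further extension, $X$ has the topology generated by the
sets $V(\sig)$.

\begin{lemma}\label{top}
The space $X$ is $T_1$, the sets $V(\sig)$ form a $\sig$-disjoint base of
clopen sets, and each $U_n$ is open and metrizable.
\end{lemma}

\proof
By (b), (c1), and (d), the space is $T_1$, each $V(\sig)$ is clopen, and
$\{V(x,k):k\geq k_0\}$ is a neighborhood base at $x$ for every $k_0$. By
(c2) the family $\{V(x,k):x\in L_n\}$ is disjoint for fixed $n$ and $k$. By
(a) each $U_n$ is open.

Fix $n$. For $m\leq n$ and $i<\om$ let
$$D_{m,i}=\{x\in L_m:\mbox{ there is no }y\in U_n\sm U_m\mbox{ with }
x\in\bigcap_{j\leq i}V(y,j)\}.$$
By (c2) a point $x$ belongs to $V(y,0)$ for only finitely many $y\in U_n$,
and for each $y\neq x$ there is $j$ with $x\notin V(y,j)$. Hence
$L_m=\bigcup_iD_{m,i}$.

We claim that for $k>n+i$ the family $\{V(x,k):x\in D_{m,i}\}$ is discrete
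in $U_n$. Let $y\in U_n$. If $\ell(y)>m$, then $\bigcap_{j\leq i}V(y,j)$
meets no member of the family, by (c3). If $\ell(y)=m$, then $V(y,0)$ meets
at most one, by (c2). If $\ell(y)<m$, take $j>m+k$. By (c3), $V(y,j)$ can
meet a member $V(x,k)$ only if $y\in V(x,k)$, and this holds for at most one
$x\in L_m$.

These countably many discrete families together form a base for the regular
space $U_n$. By Bing's theorem \cite[4.4.8]{engel}, $U_n$ is metrizable.
\qed

To make $X$ normal we follow $\QQ_0$ by a finite support iteration
$\langle\PP_\xi,\dot\QQ_\xi:\xi<\lambda\rangle$ with limit $\PP$. At each
stage $\xi>0$ we are given a set $W_\xi\in\jj$ of the ground model, and
$\PP_\xi$-names for open sets $O^0_\xi,O^1_\xi\sq X$ such that
$O^1_\xi\sq W_\xi$ is forced. The conditions of $\QQ_\xi$ are the pairs
$(a^0,a^1)$ of finite subsets of $T$ such that
\begin{itemize}
\item $V(\sig)\sq O^i_\xi$ for $i<2$ and $\sig\in a^i$, and
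\item $\sig\perp\tau$ for $\sig\in a^0$ and $\tau\in a^1$.
\end{itemize}
A condition is strengthened by enlarging its two sets. Let $C^i_\xi$ be the
union of all $V(\sig)$ such that $\sig\in a^i$ for some $(a^0,a^1)$ in the
generic filter. Then $C^0_\xi\sq O^0_\xi$ and $C^1_\xi\sq O^1_\xi$ are
disjoint open sets, and
$$C^0_\xi\cup C^1_\xi=O^0_\xi\cup O^1_\xi.$$
For if $x\in O^i_\xi$ is not in $\bigcup_{\tau\in a^{1-i}}V(\tau)$, then by
(d) some label $(x,k)$ can be added to $a^i$.

The length $\lambda$, the names, and the sets $W_\xi$ will be specified
after Lemma \ref{conc}. Until then they are arbitrary.

We use the convention that the coordinates of $p\in\PP$ satisfy
$p\res\xi\Vdash p(\xi)\in\dot\QQ_\xi$. Write $A_p$, $\Sigma_p$, $V_p$,
$\ins_p$, $\perp_p$ for the parts of the diagram $p(0)$, and for $w\in A_p$
put
$$p[w]=\{\sig\in\Sigma_p:w\in V_p(\sig)\}.$$
By (a), $p[w]\sq P^+(w)$. Call $p$ explicit if each $p(\xi)$, $\xi>0$, is the
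canonical name of a pair $(a^0_\xi(p),a^1_\xi(p))$ of subsets of $\Sigma_p$.
In that case $\sig\perp_p\tau$ for all $\sig\in a^0_\xi(p)$ and
$\tau\in a^1_\xi(p)$, because $p(0)$ decides $\perp$ on $\Sigma_p$. Explicit
conditions are dense. This is seen by induction on the last nontrivial
coordinate $\xi$ of $p$: extend $p\res\xi$ to decide $p(\xi)$ and to have the
labels of $p(\xi)$ in its diagram, and then make it explicit.

For explicit $p$ let $\fld(p)$ be the finite set consisting of the points in
$A_p$, the labels in $\Sigma_p$, and the coordinates $\xi>0$ with
$p(\xi)\neq(\emptyset,\emptyset)$. We regard these as three disjoint sorts of
objects. An isomorphism from $p$ to $p'$ is a bijection
$\varphi:\fld(p)\to\fld(p')$ which preserves sorts, levels, centers, indices,
and the relations $w\in V(\sig)$, $\sig\ins\tau$, $\sig\perp\tau$,
$\sig\in a^0_\xi$, and $\sig\in a^1_\xi$. For a fixed finite set $R$, the
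explicit conditions with $R\sq\fld(p)$ fall into countably many classes under
isomorphisms which are the identity on $R$.

\begin{lemma}\label{amalg}
Let $p,p',q$ be explicit, $q\leq p'$, and $R=\fld(p)\cap\fld(q)$. Suppose that
some isomorphism $\varphi$ from $p$ to $p'$ is the identity on $R$, and that
$p[u]\sq R$ for every point $u\in R$. Then $p$ and $q$ are compatible.

Suppose in addition that $z\in A_p\sm R$ and $y\in A_q$ satisfy:
\begin{enumerate}
\item[(i)] $p[z]$ and $q[y]$ are disjoint from $R$,
\item[(ii)] $q[y]\sq P(z)$,
\item[(iii)] $\ell(y)$ exceeds the level of every point in $A_p$ and the
index of every label in $\Sigma_p$, and
\item[(iv)] $z\notin W_\xi$ and $y\notin W_\xi$ for every coordinate
$\xi\in R$.
\end{enumerate}
Then some common extension of $p$ and $q$ forces $z\in V(\tau)$ for all
$\tau\in q[y]$.
\end{lemma}

\proof
We prove the second assertion. For the first, omit everything that mentions
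$z$ or $y$.

The diagrams of $p$ and $q$ agree on the points and labels of $R$, since
there each agrees with the diagram of $p'$. Moreover
$$\mbox{if $\sig\in R$, and $\sig\ins_p\tau$ or $\sig\ins_q\tau$, then
$\tau\in R$.}\eqno(*)$$
To check this, let $u$ be the center of $\sig$, so that $u\in R$. If
$\sig\ins_p\tau$, then $\tau\in p[u]\sq R$. If $\sig\ins_q\tau$, then
$\tau\in\Sigma_{p'}$ by the definition of the order on $\QQ_0$, and so
$\sig\ins_p\varphi^{-1}(\tau)$. By the first case $\varphi^{-1}(\tau)\in R$,
and hence $\tau=\varphi^{-1}(\tau)\in R$.

Define $t$ with $A_t=A_p\cup A_q$ and $\Sigma_t=\Sigma_p\cup\Sigma_q$ by
putting $w\in V_t(\sig)$ iff $\sig\in t[w]$, where
$$t[w]=\left\{\begin{array}{ll}
q[w] & \mbox{if }w\in A_q,\\
p[w] & \mbox{if }w\in A_p\sm A_q\mbox{ and }w\neq z,\\
p[z]\cup q[y] & \mbox{if }w=z.
\end{array}\right.$$
Let $\ins_t$ be the union of $\ins_p$ and $\ins_q$. Let $\perp_t$ consist of
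$\perp_p$, $\perp_q$, and, in both orders, all pairs $\sig\in\Sigma_p\sm R$,
$\tau\in\Sigma_q\sm R$ other than those with $\sig\in p[z]$ and
$\tau\in q[y]$.

Both $p(0)$ and $q(0)$ are restrictions of $t$. Here we use their agreement
on $R$, the equality $q[u]\cap\Sigma_p=p[u]$ for points $u\in R$, and the
fact that $q[y]\cap\Sigma_p=\emptyset$ by (i). By $(*)$, the
$\ins_t$-successors of a label in $\Sigma_p$ are exactly its
$\ins_p$-successors, and likewise for $q$. So $t$ extends $p(0)$ and $q(0)$,
provided that it is a diagram.

The only new memberships are $z\in V_t(\tau)$ for $\tau\in q[y]$. The center
of such a $\tau$ has level at least $\ell(y)$, so (a) follows from (ii) and
(iii). Every set $p[w]$ or $q[w]$ is closed under $\ins_t$-successors. Hence
so is every $t[w]$, which is (b). For (c), take two labels in the same
$t[w]$. If both lie in a single set $p[w']$ or $q[w']$, then (c) for them is
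inherited from $p$ or $q$. Otherwise one of them is $(x,k)\in p[z]$ and the
other is $(v,j)\in q[y]$. By (i) and the definition of $\perp_t$ they are not
related by $\perp_t$. By (iii) we have $\ell(x)<\ell(v)$ and $k<\ell(v)$, so
(c2) and (c3) are vacuous for this pair in either order. Thus $t$ is a
diagram.

Let $r(0)=t$ and $a^i_\xi(r)=a^i_\xi(p)\cup a^i_\xi(q)$. We show by induction
on $\xi$ that $r\res\xi$ is a condition extending $p\res\xi$ and $q\res\xi$.
Granting this for $\xi$, the condition $r\res\xi$ forces $V(\sig)\sq O^i_\xi$
for all $\sig\in a^i_\xi(r)$. It remains to see that $\sig\perp_t\tau$ whenever
$\sig\in a^i_\xi(p)$ and $\tau\in a^{1-i}_\xi(q)$. In this situation $\xi\in R$,
so $\varphi(\sig)\in a^i_\xi(p')\sq a^i_\xi(q)$, and therefore
$\varphi(\sig)\perp_q\tau$.

If $\sig\in R$, this says that $\sig\perp_q\tau$. If $\tau\in R$, it gives
$\varphi(\sig)\perp_{p'}\varphi(\tau)$, and so $\sig\perp_p\tau$. If neither
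is in $R$, then $\sig\perp_t\tau$ unless $z\in V_p(\sig)$ and $y\in V_q(\tau)$.
But then either $i=1$ and $p$ forces $z\in O^1_\xi\sq W_\xi$, or $i=0$ and $q$
forces $y\in O^1_\xi\sq W_\xi$. Both contradict (iv).
\qed

\noindent
$\PP$ is ccc. Given $\om_1$ explicit conditions, thin them out so that their
fields form a $\Delta$-system with root $R$ and any two are isomorphic by a
map which is the identity on $R$. The set $\bigcup_{u\in R\cap X}P^+(u)$ is
countable, so it misses $\fld(p)\sm R$ for all but countably many of these
conditions $p$. Any such $p$ has $p[u]\sq R$ for all points $u\in R$. It is
compatible with each of the others by Lemma \ref{amalg}, applied with $q=p'$.

\bigskip
In the extension by $\PP$, call a subset of $X$ small if it is contained in a
member of the ground model ideal $\jj$. No $L_n$ is small. By the ccc, any
countably many members of $\jj$ belong to a countable subfamily of $\jj$ in
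the ground model, so the small sets form a $\sig$-ideal. The next lemma is the
concentration property of our space.

\begin{lemma}\label{conc}
In the extension by $\PP$, if $F\sq X$ is closed and not small, then
$X\sm(F\cup U_n)$ is small for some $n$.
\end{lemma}

\proof
We use the following form of the $\Delta$-system lemma. If $Z\notin\jj$ and
$f_z$ is a finite set for each $z\in Z$, then there are $Z'\sq Z$ not in $\jj$
and a root $R$ such that $R\sq f_z$ for all $z\in Z'$ and
$$\{z\in Z':u\in f_z\}\in\jj\mbox{ for every }u\notin R.$$
To get them, first shrink $Z$ so that all $f_z$ have the same size, and then
take $R$ maximal such that $Z'=\{z\in Z:R\sq f_z\}\notin\jj$.

Suppose that $p_*$ forces $\dot F$ to be a counterexample to the lemma, and
work in the ground model. Let $Z$ be the set of all $z$ for which some
explicit $p_z\leq p_*$ with $z\in A_{p_z}$ forces $z\in\dot F$. As $p_*$
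forces $\dot F\sq Z$, we have $Z\notin\jj$. Shrink $Z$, keeping it outside
$\jj$, so that the sets $f_z=\fld(p_z)$ have a root $R$ as above and any two
$p_z$ are isomorphic by a map which is the identity on $R$. Let $p'$ be one of
the $p_z$. Let $n$ bound the levels and indices occurring in $p'$, and hence
those occurring in every $p_z$.

Let $Y$ be the set of all $y\in X\sm U_n$ for which there are an explicit
$q_y\leq p'$ and a label $\tau_y\in\Sigma_{q_y}$ with center $y$ such that
$$q_y\Vdash V(\tau_y)\cap\dot F=\emptyset.$$
Since $\dot F$ is forced to be closed, $p'$ forces $X\sm(\dot F\cup U_n)\sq Y$.
So $Y\notin\jj$. Shrink $Y$, keeping it outside $\jj$, so that the sets
$\fld(q_y)$ have a root $R'$, and put $e_y=\fld(q_y)\sm R'$.

Remove from both $Y$ and $Z$ the set
$$(R\cap X)\;\cup\;(R\cap T)^*\;\cup\;
\bigcup\{W_\xi:\xi\mbox{ is a coordinate in }R\},$$
which is in $\jj$ by Lemma \ref{ideal}(2). Also remove from $Z$ all $z$ such
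that $f_z\sm R$ meets the countable set
$$R'\cup\bigcup_{u\in R\cap X}P^+(u).$$
By the choice of $R$, these $z$ form a set in $\jj$ as well.

Apply Lemma \ref{ideal}(4) with $b_y=q_y[y]$. We obtain $y\in Y$ and $z\in Z$
with $q_y[y]\sq P(z)$ and $e_y\cap f_z=\emptyset$. By the second removal,
$\fld(p_z)\cap\fld(q_y)=R$ and $p_z[u]\sq R$ for each point $u\in R$. By the
first removal, $z\notin R$ and conditions (i) and (iv) of Lemma \ref{amalg}
hold for $p=p_z$ and $q=q_y$. Condition (ii) holds by the choice of $y$ and
$z$, and (iii) holds because $\ell(y)>n$. Hence a common extension of $p_z$ and
$q_y$ forces $z\in V(\tau_y)\cap\dot F$, a contradiction.
\qed

We now specify the iteration. Let $\lambda=2^\cc$, computed in the ground
model, so that $\lambda^\cc=\lambda$ and ${\rm cf}(\lambda)>\cc$. Each
$\PP_\xi$ is ccc and has a dense subset of size at most $\lambda$, so it has at
most $\lambda$ nice names for subsets of $X$. Every subset of $X$ in the final
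model appears at some stage before $\lambda$. By the usual bookkeeping we
treat each triple $(W,\dot E^0,\dot E^1)$, where $W\in\jj$ and $\dot E^0$,
$\dot E^1$ are such names, at infinitely many later stages $\xi$. At these
stages $W_\xi=W$, and $O^0_\xi$ and $O^1_\xi$ are the interiors of $E^0$ and
$E^1\cap W$.

From here on we work in the final model. It satisfies the following.
\begin{enumerate}
\item[(A)] Every small set is contained in a small open set.
\item[(B)] If $O^0$ and $O^1$ are open and $O^1$ is small, then there are
disjoint open sets $C^0\sq O^0$ and $C^1\sq O^1$ with
$C^0\cup C^1=O^0\cup O^1$.
\item[(C)] Every small open set is a countable union of clopen subsets of $X$.
\end{enumerate}
Statement (A) follows from Lemma \ref{ideal}(3), since
$\bigcup_{\sig\in S}V(\sig)\sq S^*$ by (a). Statement (B) is what the
bookkeeping provides. For (C), let $O$ be small and open. Take a triple which
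yields the pair $(X,O)$, and stages $\xi_0<\xi_1<\cdots$ at which it is
treated. The sets $C^1_{\xi_j}$ are clopen and contained in $O$. Any condition
forcing $V(\sig)\sq O^1_{\xi_0}$ is trivial at some $\xi_j$, and can be
extended by putting $(\emptyset,\{\sig\})$ there. So by genericity the
$C^1_{\xi_j}$ cover $O$.

\begin{lemma}\label{sub}
For $Y\sq X$ the following are equivalent:
\begin{enumerate}
\item $Y\sm U_n$ is small for some $n$,
\item $Y$ is metrizable,
\item $Y$ is countably metacompact.
\end{enumerate}
\end{lemma}

\proof
Let $O$ be small and open. By Lemma \ref{top} and (C), applied to each
$O\cap U_m$, the set $O$ is a countable union of clopen metrizable sets. These
can be made disjoint, so $O$ is metrizable. By (B), the set $U_n\cup O$ is the
disjoint union of an open subset of $U_n$ and an open subset of $O$, so it too
is metrizable. In view of (A), this shows that 1 implies 2. Clearly 2 implies 3.

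Assume 3. Then $Y$ has a point-finite relatively open cover $\{G_m:m<\om\}$
with $G_m\sq U_m$. The sets $F_m=Y\sm\bigcup_{k>m}G_k$ are closed in $Y$,
cover $Y$, and satisfy $F_m\sq U_m$. If all of them are small, so is $Y$. If
$F_m$ is not small, then Lemma \ref{conc} gives $n\geq m$ such that
$X\sm(\cl{F_m}\cup U_n)$ is small. This set contains $Y\sm U_n$, because
$Y\cap\cl{F_m}=F_m\sq U_n$.
\qed

\noindent
$X$ is not countably metacompact. Each $X\sm U_n$ contains $L_{n+1}$, which is
not small, so Lemma \ref{sub} applies.

\bigskip\noindent
$X$ is hereditarily collectionwise normal. Consider a discrete family of
closed sets in a subspace $Y$. Since $|X|\leq 2^{\aleph_0}$, we may list it as
$\{F_i:i\in2^\om\}$, with some $F_i$ possibly empty. Let $G\supseteq Y$ be the
open set of all points of $X$ having a neighborhood which meets $F_i$ for at
most one $i$. The family is discrete in $G$. If $G$ is metrizable, the $F_i$
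have pairwise disjoint open neighborhoods in $G$ and we are done. So by Lemmas
\ref{conc} and \ref{sub} we may assume that $X\sm G$ is small.

For $m<\om$ and $d<2$ let $H_{m,d}=\bigcup\{F_i:i(m)=d\}$. The set
$\cl{H_{m,0}}\cap\cl{H_{m,1}}$ misses $G$, so it is small. If neither
$H_{m,0}$ nor $H_{m,1}$ were small, then by Lemma \ref{conc} this intersection
would contain all but a small part of $L_n$ for large $n$, and $L_n$ would be
small. Hence there is $i_0\in2^\om$ such that $H_{m,1-i_0(m)}$ is small for
every $m$. It follows that
$$H=\bigcup_{i\neq i_0}F_i=\bigcup_mH_{m,1-i_0(m)}$$
is small. Use (A) to find a small open $O\supseteq H$, and apply (B) to
$$O^0=G\sm\cl H\quad\mbox{and}\quad O^1=(O\cap G)\sm\cl{F_{i_0}}.$$
As $F_{i_0}\sq O^0\sm O^1$ and $H\sq O^1\sm O^0$, we get disjoint open sets
$C^0\supseteq F_{i_0}$ and $C^1\supseteq H$. The set $C^1$ is small, hence
metrizable, and $\{F_i:i\neq i_0\}$ is discrete in it. So these $F_i$ have
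pairwise disjoint open neighborhoods inside $C^1$. Together with $C^0$ they
separate the whole family.

With Lemma \ref{top}, the proof of Theorem \ref{main} is complete.
\qed

For spaces of cardinality $\aleph_1$, some hypothesis beyond ZFC is necessary.
The reason is an $F_\sig$ criterion like the one used in \cite{miller}. It is
a special case of a theorem of Corson and Michael \cite{cm}.

\begin{prop}\label{fsig}
Let a normal space be the union of open metrizable subspaces $G_n$, $n<\om$.
It is metrizable iff every $G_n$ is an $F_\sig$ set in it.
\end{prop}

\begin{theorem}\label{indep}
If ZFC is consistent, then it neither proves nor refutes the following
statement: every normal space of cardinality $\aleph_1$ which is the union of
countably many open metrizable subspaces is metrizable.
\end{theorem}

\proof
Theorem \ref{main}, applied over a model of CH, makes the statement false.

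The other half is essentially known and we claim no credit for it. Let $\bbb$
be the least size of a subset of $\om^\om$ which is unbounded mod finite. In a
space of size less than $\bbb$, each member of a countable cover by open
metrizable sets is $F_\sig$ (see the Appendix). By Proposition \ref{fsig} the
statement is therefore true when $\bbb>\aleph_1$, for instance under Martin's
axiom and the negation of CH.
\qed

Remark. Hereditary collectionwise normality cannot be replaced by perfect
normality in Theorem \ref{main}, since a perfectly normal space with a
$\sig$-disjoint base is metrizable (Aull \cite{aull}). By Lemma \ref{sub},
every subspace of our $X$ is either metrizable or a Dowker space, and the union
of two metrizable subspaces of $X$ is always metrizable. Thus within $X$
metrizability is finitely additive for arbitrary subspaces, while it is not
countably additive even for open ones.

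\begin{question}
Does ZFC alone prove that there is a Dowker space with a $\sig$-disjoint base?
Does it prove that there is a counterexample to Question A, necessarily of
cardinality at least $\bbb$?
\end{question}

\newpage

\begin{center}
Appendix
\end{center}

For the reader's convenience we prove the two known facts used in Theorem
\ref{indep}.

\begin{quote}
A normal space $Y$ covered by open metrizable sets $G_n$, $n<\om$, is
metrizable iff each $G_n$ is $F_\sig$ in $Y$. (Corson and Michael)
\end{quote}

\proof
Open subsets of a metrizable space are $F_\sig$. Conversely, if $G_n$ is
$F_\sig$, then by normality $G_n=\bigcup_kO_{n,k}$ with $O_{n,k}$ open and
$\cl{O_{n,k}}\sq G_n$. Let $\bigcup_j\bb_{n,j}$ be a base for $G_n$ with each
$\bb_{n,j}$ discrete in $G_n$. Each family
$\{B\cap O_{n,k}:B\in\bb_{n,j}\}$ is discrete in $Y$, and the union of these
families is a base for $Y$. Apply Bing's theorem.
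\qed

\begin{quote}
If $|Y|<\bbb$ and $Y$ is covered by open metrizable sets $G_n$, $n<\om$, then
each $G_m$ is $F_\sig$ in $Y$.
\end{quote}

\proof
Fix $m$. For each $n$ write $G_m\cap G_n$ as an increasing union of sets
$F_{n,k}$, $k<\om$, which are closed in $G_n$. For $x\in G_m$ let $f_x(n)$ be
the least $k$ with $x\in F_{n,k}$ if $x\in G_n$, and let $f_x(n)=0$ otherwise.
For $g\in\om^\om$ put
$$E_g=\{x\in G_m:f_x(n)\leq g(n)\mbox{ for all }n\}.$$
Since $G_n$ is open and $E_g\cap G_n\sq F_{n,g(n)}$, we have
$\cl{E_g}\cap G_n\sq F_{n,g(n)}$ for every $n$. Thus $\cl{E_g}\sq G_m$. As
$|Y|<\bbb$, a single function eventually dominates every $f_x$. Letting $g$
range over its countably many finite modifications, we get
$G_m=\bigcup_g\cl{E_g}$.
\qed

\end{document}
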